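# W-BSDEs with Common Noise and Lipschitz Data: Global Existence, Selection, and Non-uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djete and Martini constructed solutions of backward stochastic differential equations on the Wasserstein space (W-BSDEs) with common noise, assuming that a characteristic equation has a unique regular solution. We remove this hypothesis. A solution $(Y,Z)$ exists on every time interval for all Lipschitz data, with no smallness, convexity or differentiability condition, and $Z$ is the intrinsic gradient of $Y$ wherever this gradient exists. Uniqueness is false, even for a smooth generator and zero terminal condition. A minimax condition restores the uniqueness of $Y$. It selects the regular solution when there is one and, under a continuity condition, the mean-field limit of classical BSDEs. Existence fails for Hölder data, and differentiability fails for smooth data.

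**MSC2010.** 60H30, 60K35, 49L25, 49J52.

## 1 Introduction

The theorem of Pardoux and Peng [12] solves a BSDE with Lipschitz generator on any time interval. In the Markovian case, the solution is a pair of fields $(u,v)$ such that
$$u(t,W_t)=g(W_T)+\int_t^T f(s,W_s,v(s,W_s))\,ds-\int_t^T v(s,W_s)\cdot dW_s,$$
and $v$ is the gradient of $u$. No derivative of the data is needed.

Djete [6] introduced a version whose state is a probability measure, and in which the identity must hold along every flow of laws generated by a bounded drift. He obtained existence results for linear and quadratic generators without common noise, and left a general existence theory open. Djete and Martini [7] added common noise. Their main theorem [7, Theorem 3.2] concerns differentiable data with bounded Lipschitz derivatives. It assumes that a fixed-point equation for the gradient, the characteristic equation, has a unique solution that is Lipschitz in the measure. According to [7, Remark 3.3], this can be checked when the horizon or the data are small.

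**Our contribution.** We prove existence for all Lipschitz data and all horizons (Theorem 3.2). Lipschitz continuity in the measure is required only for the total variation distance, and the generator is only measurable in time and space.

The main difficulty is the field $Z$. On the torus, Daudin, Jackson and Seeger [5] constructed Lipschitz viscosity solutions of the associated PDE for non-convex Hamiltonians; see also [3]. Such functions need not be differentiable, and a flow can spend positive time in their singular set. A W-BSDE requires one Borel field $Z$ that gives both the chain rule and the equation along all flows, including these.

We first construct $Y$ as the value of a game, in the spirit of Evans and Souganidis [8]. This step uses Subbotin's minimax solutions [13] and the extremal aiming of Krasovskii and Subbotin [10], which Averboukh [2] adapted to deterministic mean-field games. We then attach to each point a set of tangent drifts, which contains the drift of any given flow at almost every time. This is a stochastic counterpart of the derivative assignments of Maleva and Preiss [11], and is related to the chain rule of Ambrosio and Dal Maso [1]. The key step, Lemma 5.6, finds one vector field that solves the equation for all tangent drifts at once.

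**Consequences.** When the hypothesis of [7] holds, our $Y$ is the one constructed there. Under a continuity condition, it is also the limit of the classical $n$-particle BSDEs. Finally, three examples show that the theorem cannot be extended to Hölder data, to unconditional uniqueness, or to differentiability everywhere.

**Organization of the paper.** Section 2 gives the definitions and Section 3 the main theorem. Section 4 states the consequences and examples. The proofs are in Section 5.

**Notations.** (i) The space $\mathcal P=\mathcal P(\mathbb R^d)$ carries the weak topology, metrized by the transport distance $\mathcal W_\circ$ for the cost $1\wedge|x-y|$. We write $\langle\phi,\eta\rangle=\int\phi\,d\eta$ and $\|\eta\|=\sup_{|\phi|\le1}\langle\phi,\eta\rangle$. The set $\mathcal D$ of absolutely continuous elements of $\mathcal P$ is Borel in $\mathcal P$ and Polish for $\|\cdot\|$, and the two topologies give it the same Borel sets.

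(ii) We set $P_t=e^{t\Delta/2}$ and $\operatorname{sgn}z=z/|z|$, with $\operatorname{sgn}0=0$. Translation of measures by $y$ is denoted by $\tau_y$.

(iii) A map $U:\mathcal P\to\mathbb R$ has *intrinsic gradient* $\zeta\in L^1(m;\mathbb R^d)$ at $m$ if, for every bounded Borel vector field $q$,
$$\lim_{h\downarrow0}h^{-1}\big(U((\mathrm{id}+hq)_\#m)-U(m)\big)=\langle\zeta\cdot q,m\rangle .$$
For smooth $U$ this is $\nabla_x\delta_mU$.

## 2 The notion of W-BSDE

Fix $T>0$ and $\sigma\in\mathbb R^d$. Let $(W,W^\circ)$ be an $\mathbb R^d\times\mathbb R$-valued Brownian motion on a sufficiently rich filtered space, and let $(\mathcal G_t)$ be the completed filtration of $\sigma W^\circ$. An *admissible flow* is a continuous process $\mu_t=\mathcal L(X_t|\mathcal G_t)=\mathcal L(X_t|\mathcal G_T)$, $t\in[e,T]$, where $\mu_e$ is deterministic and
$$dX_t=b_t(X_t)\,dt+dW_t+\sigma\,dW^\circ_t, \tag{2.1}$$
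with $b_t=B(t,\cdot,\mu_t)$ for a bounded Borel map $B$.

Let $\mathcal F(t,x,m,z)$ and $G(m)$ be real Borel maps. For vector fields $\zeta$ and $b$, set
$$H(t,m,\zeta)=\int\mathcal F(t,x,m,\zeta(x))\,m(dx),\qquad \ell(t,m,\zeta,b)=H(t,m,\zeta)-\langle\zeta\cdot b,m\rangle .$$

**Definition 2.1** ([7, Definition 2.1]). Borel maps $Y:[0,T]\times\mathcal P\to\mathbb R$ and $Z:[0,T)\times\mathbb R^d\times\mathcal P\to\mathbb R^d$ solve the W-BSDE if the following holds along every admissible flow, with $Z_r=Z(r,\cdot,\mu_r)$. The process $Y(t,\mu_t)$ has a continuous modification,
$$\mathbb E\int_e^T\Big(\big\langle|\mathcal F(r,\cdot,\mu_r,Z_r)|+|Z_r|,\mu_r\big\rangle+|\langle Z_r,\mu_r\rangle|^2\Big)dr<\infty, \tag{2.2}$$
and for every $t\in[e,T]$, almost surely,
$$Y(t,\mu_t)=G(\mu_T)+\int_t^T\ell(r,\mu_r,Z_r,b_r)\,dr-\int_t^T\langle Z_r,\mu_r\rangle\cdot\sigma\,dW^\circ_r. \tag{2.3}$$

We also use a larger class of flows. Given an initial time $t$, let $\mathcal B_R$ be the set of *controls*: Borel fields $b_r(x)$, bounded by $R$, that depend non-anticipatively on the increments of $W^\circ$ after $t$. The *controlled flow* $\mu=\mu^{t,m,b}$ is the flow of laws of (2.1) started from $m$ at time $t$, with the path of $W^\circ$ frozen. For $\psi\in C_b(\mathbb R^d;\mathbb R^d)$, set
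$$J_{t,s}(m,\psi,b;Y)=\mathbb E\Big[Y(s,\mu_s)+\int_t^s\ell(r,\mu_r,\psi,b_r)\,dr\Big].$$

**Definition 2.2.** Let $Y$ be bounded, Borel and $\|\cdot\|$-continuous in $m$, with $Y(T,\cdot)=G$. We call $Y$ *minimax* if there is $R$ such that, for all $t<s\le T$, $m$ and $\psi$,
$$\inf_{b\in\mathcal B_R}J_{t,s}(m,\psi,b;Y)\ \le\ Y(t,m)\ \le\ \sup_{b\in\mathcal B_R}J_{t,s}(m,\psi,b;Y). \tag{2.4}$$

**Remark 2.3.** For a Lipschitz generator one can write $\mathcal F(Z)-\mathcal F(\psi)=b\cdot(Z-\psi)$ with $b$ bounded. Along a flow with this drift, (2.3) gives $Y=J$. If $Z$ is discontinuous in $m$, such a flow need not exist. Condition (2.4) retains what the linearization would have given.

## 3 Well-posedness and characterization

**Assumption 3.1.** There is $L>0$ such that, for all values of the arguments,
$$|G(m)-G(m')|\le L\|m-m'\|,\qquad|\mathcal F(t,x,m,0)|\le L,$$
$$|\mathcal F(t,x,m,z)-\mathcal F(t,x,m',z')|\le L|z-z'|+L(1+|z|)\|m-m'\|.$$

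This holds whenever the constant $\underline{\rm Lip}_T(\mathcal F,G)$ of [7] is finite.

**Theorem 3.2.** *Let Assumption 3.1 hold, with $T$ and $\sigma$ arbitrary. There is $C=C(d,L,T)$ with the following properties.*

*(i) There is exactly one minimax function $Y$. It is continuous on $[0,T)\times\mathcal P$, and*
$$|Y(t,m)-Y(t,m')|\le C\min\big(\|m-m'\|,\ (T-t)^{-1/2}\mathcal W_\circ(m,m')\big).$$

*(ii) There is a Borel field $Z$ such that $(Y,Z)$ solves the W-BSDE, and (2.3) holds along every controlled flow. Moreover,*
$$|Z(t,x,m)|\le C(T-t)^{-1/2},\qquad|Z(t,x,m)-Z(t,x',m)|\le C(T-t)^{-3/4}|x-x'|^{1/2}.$$

*(iii) For every $t<T$, the field $Z(t,\cdot,m)$ is the intrinsic gradient of $Y(t,\cdot)$ at every $m$ where this gradient exists.*

**Remark 3.3.** (i) We do not claim that $Z$ is unique, and we do not treat generators of quadratic growth.

(ii) The proof uses $\mathcal F$ only through the measurability of $H$ and the bounds $|H(t,m,0)|\le L$ and
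$$|H(t,m,\zeta)-H(t,m',\zeta')|\le L\langle|\zeta-\zeta'|,m\rangle+2L(1+\|\zeta'\|_\infty)\|m-m'\|. \tag{3.1}$$
It therefore also solves (2.3) for any measurable $H$ with these bounds. This allows generators that depend on the conditional law of $Z$, an extension called for in [7, Remark 4.2].

**Corollary 3.4.** *(i) If two sets of data satisfy Assumption 3.1, with $\mathcal F^1\le\mathcal F^2$ and $G^1\le G^2$, then their minimax functions satisfy $Y^1\le Y^2$.*

*(ii) Let $\mathcal F(t,x,m,y,z)$ be $L$-Lipschitz in $y$, with $|\mathcal F(t,x,m,0,0)|\le L$, and let the Lipschitz bounds of Assumption 3.1 hold for each $y$. Then Theorem 3.2 holds with $y=Y(t,m)$ inserted in the generator.*

## 4 Consequences and limits of the theory

### 4.1 W-BSDEs and the characteristic equation

**Proposition 4.1.** *Under Assumption 3.1, let $(Y',Z')$ solve the W-BSDE, with $|Z'(t,x,m)|\le k(t)$ for an integrable $k$. Suppose that, for each $\bar T<T$, the field $Z'$ is $\|\cdot\|$-Lipschitz in $m$, uniformly on $[0,\bar T]\times\mathbb R^d$. Then $Y'$ is the minimax function.*

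The field in [7, Theorem 3.2] is Lipschitz in this sense, and the characteristic equation bounds it by $C(T-t)^{-1/2}$. So the two constructions give the same $Y$ whenever that theorem applies.

### 4.2 W-BSDEs as limits of particle BSDEs

Let $X^i_t=x^{i,n}+W^i_t+\sigma W^\circ_t$, $1\le i\le n$, where the $W^i$ are independent Brownian motions, independent of $W^\circ$. Let $\mu^n_t$ be the empirical measure. Consider, in the filtration of the particles, the classical BSDE
$$Y^n_t=G(\mu^n_T)+\frac1n\sum_i\int_t^T\mathcal F(r,X^i_r,\mu^n_r,nZ^{i,n}_r)\,dr-\sum_i\int_t^TZ^{i,n}_r\cdot dX^i_r .$$

**Proposition 4.2.** *In addition to Assumption 3.1, let $G$ be $\mathcal W_\circ$-Lipschitz and*
$$|\mathcal F(t,x,m,z)-\mathcal F(t,x',m',z)|\le L(1+|z|)\big(|x-x'|+\mathcal W_\circ(m,m')\big).$$
*If $\mu^n_0\to m$ weakly, then $Y^n_0\to Y(0,m)$.*

In [7, Section 4.5], convergence is proved with a rate, assuming that $Y$ is twice differentiable. The corresponding limit for viscosity solutions on the torus is due to [5].

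### 4.3 Sharpness of the main theorem

Set $f(z)=|z|^2/(1+|z|^2)$ and $I(m)=|\int e^{ix_1}m(dx)|^2$.

**Proposition 4.3.** *For all $d$, $T$ and $\sigma$, the following hold.*

*(i) For $\mathcal F=0$, there is a bounded $G$, Hölder continuous of every order less than one for $\mathcal W_\circ$, for which the W-BSDE has no solution.*

*(ii) For $\mathcal F=f$ and $G=0$, the W-BSDE has a continuum of solutions with distinct first components, all satisfying the estimates of Theorem 3.2.*

*(iii) For $\mathcal F=f$ and $G=AI$ with $A$ large, there is a flow with zero drift such that the minimax function $Y(t,\cdot)$ has no intrinsic gradient at $\mu_t$ on a set of positive $dt\otimes\mathbb P$-measure.*

**Remark 4.4.** In (ii), the characteristic equation has only the zero solution, by Gronwall's lemma. So uniqueness for that equation gives uniqueness for the W-BSDE only within a restricted class, and the Lipschitz condition on $Z$ in the comparison principle [7, Proposition 2.3] cannot be dropped. The example lifts the classical non-uniqueness of almost-everywhere solutions of Hamilton–Jacobi equations.

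In (iii), the data are smooth and $\underline{\rm Lip}_T(\mathcal F,G)<\infty$. By Proposition 4.1, the conclusion of [7, Theorem 3.2] fails for them. Loss of differentiability is known in mean-field control [4]. Here it occurs for positive time along an admissible flow.

## 5 Proofs of the main results

We write $\mathbb E_t$ for conditional expectation given $(W^\circ_r)_{r\le t}$.

### 5.1 Estimates on flows

Let $Q_{r,s}\phi=P_{s-r}\phi(\cdot+\sigma(W^\circ_s-W^\circ_r))$. Itô's formula for $X-\sigma W^\circ$ gives, for bounded Borel $\phi$,
$$\langle\phi,\mu_s\rangle=\langle Q_{t,s}\phi,m\rangle+\int_t^s\langle\nabla Q_{r,s}\phi\cdot b_r,\mu_r\rangle\,dr. \tag{5.1}$$
Since $|\nabla P_u\phi|\le u^{-1/2}\|\phi\|_\infty$, Picard iteration shows that this equation determines $\mu$, measurably in its data. Admissible flows satisfy it too, so they are controlled flows conditionally on $\mathcal G_e$. A controlled flow restarted at a later time, with the past frozen, is again a controlled flow. For fixed $b$, the map $m\mapsto\mu_s$ does not increase $\|\cdot\|$-distances. If $m$ ranges over a tight set and $b$ over $\mathcal B_R$, the measures $\tau_{-\sigma(W^\circ_s-W^\circ_t)}\mu_s$ stay in a deterministic tight set.

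Let $\mathcal C$ be the set of functions $\phi$ for which $|\phi|$, $|\nabla\phi|$ and the $\frac12$-Hölder seminorm $[\nabla\phi]_{1/2}$ are at most one. Set
$$|\eta|_*=\sup_{\phi\in\mathcal C}\langle\phi,\eta\rangle,\qquad[b]_m=\sup_{\phi\in\mathcal C}\langle\nabla\phi\cdot b,m\rangle .$$
For $m\in\mathcal D$, the set $\{m\nabla\phi:\phi\in\mathcal C\}$ is relatively compact in $L^1$. Hence $[\cdot]_m$ is weak\* continuous on bounded subsets of $L^\infty=L^\infty(\mathbb R^d;\mathbb R^d)$.

For $b\in\mathcal B_R$ and $t\le r\le s$, (5.1) gives
$$\|\mu_s-Q^*_{r,s}\mu_r\|\le2R\sqrt{s-r},\qquad|\mu_s-Q^*_{r,s}\mu_r|_*\le R(s-r). \tag{5.2}$$
Taking $r=s-|y|$, we obtain
$$\|\tau_y\mu_s-\mu_s\|\le(4R+1)|y|^{1/2}\qquad\text{for }|y|\le s-t. \tag{5.3}$$
Thus, on $(t,T]$, the flow takes values in $\mathcal D$ and is $\|\cdot\|$-continuous.

**Lemma 5.1.** *Fix $t$, $R$ and $m\in\mathcal D$. There are uniformly bounded random variables $\varepsilon_h$, tending to zero pathwise as $h\downarrow0$, such that any two flows from $(t,m)$ with controls $b,b'\in\mathcal B_R$ satisfy, for $s\le t+h$,*
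$$\|\mu_s-m\|\le\varepsilon_h,\qquad|\mu_s-\mu'_s|_*\le\Big[\int_t^s(b_r-b'_r)\,dr\Big]_m+h\varepsilon_h .$$
*More precisely, $\langle\phi,\mu_s-\mu_s'\rangle$ is within $h\varepsilon_h$ of $\int_t^s\langle\nabla\phi\cdot(b_r-b_r'),m\rangle\,dr$ for every $\phi\in\mathcal C$.*

*Proof.* The first bound follows from (5.2) and the continuity of translations in $L^1$. For the others, replace $\mu_r$ by $m$ and $\nabla Q_{r,s}\phi$ by $\nabla\phi$ in (5.1). The last two fields differ by at most $2\wedge(Ch^{1/4}+|\sigma(W^\circ_s-W^\circ_r)|^{1/2})$. ∎

We now define the norm in which $Y$ will be Lipschitz. Let $\kappa$ solve
$$\kappa(t)=2L(1+\gamma(t))+L\lambda([t,T]),\qquad\lambda=L\delta_T+\kappa(u)\,du,\qquad\gamma(t)=\int_{[t,T]}\frac{\lambda(du)}{\sqrt{u-t}} .$$
This is a linear Volterra equation with a weakly singular kernel. Its Neumann series gives a solution with $0<\kappa(t)\le C(T-t)^{-1/2}$. Set
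$$\|\eta\|_t=\int_{[t,T]}\|P_{u-t}\eta\|\,\lambda(du),\qquad\text{so that }\|\eta\|_T=L\|\eta\|.$$
Then $\|\eta\|_t$ is the supremum of $\langle\phi,\eta\rangle$ over the functions $\phi=\int_{[t,T]}P_{u-t}g_u\,\lambda(du)$ with $|g|\le1$. For $t<T$, let $\mathcal K_t$ be the set of their gradients. Heat kernel bounds give $|\nabla\phi|\le\gamma(t)$ and
$$|\phi|\le C_0,\qquad|\nabla\phi|\le C_0(T-t)^{-1/2},\qquad[\nabla\phi]_{1/2}\le C_0(T-t)^{-3/4}. \tag{5.4}$$
By (3.1) and the choice of $\kappa$,
$$|H(t,m,\psi)-H(t,m',\psi)|\le\kappa(t)\|m-m'\|\qquad\text{for }\psi\in\mathcal K_t. \tag{5.5}$$

Let $\mathcal Z_t$ be the set of gradients of functions satisfying (5.4) with $2C_0$ in place of $C_0$. It is convex, symmetric and compact for locally uniform convergence. It contains $\mathcal K_r$ for all $r$ close to $t$.

### 5.2 Extremal aiming

**Lemma 5.2.** *Fix $t<s\le T$, $R$, $\varepsilon>0$ and a tight subset of $\mathcal P$. There is a map $(r,\eta)\mapsto\psi(r,\eta)\in\mathcal K_r$, continuous in $\eta$ from $|\cdot|_*$ to the uniform norm, with the following property. Let $(t_k)$ be a sufficiently fine partition of $[t,s]$. Let $\mu,\mu'$ start at time $t$ from $m,m'$ in the tight set, with any controls $b,b'\in\mathcal B_R$. Set $\eta=\mu-\mu'$, and $\psi_r=\psi(t_k,\eta_{t_k})$ on $[t_k,t_{k+1})$. Then*
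$$\mathbb E\Big[\|\eta_s\|_s+\int_t^s\big(\ell(r,\mu_r,\psi_r,b_r)-\ell(r,\mu'_r,\psi_r,b'_r)\big)dr\Big]\le\|m-m'\|_t+\varepsilon. \tag{5.6}$$

*Proof.* For $\delta,\rho\in(0,1)$, let $j(y)=\sqrt{y^2+\rho^2}-\rho$ and $\mathcal N(\eta)=\int j(P_\delta\eta)\,dx$. Define
$$\Phi(r,\eta)=\int_{[r,T]}\mathcal N(P_{u-r}\eta)\,\lambda(du),\qquad\psi(r,\eta)=\nabla\int_{[r,T]}P_{u-r+\delta}\big[j'(P_{u-r+\delta}\eta)\big]\lambda(du).$$
Since $|j'|\le1$, we have $\psi(r,\eta)\in\mathcal K_r$.

By (5.1), the curve $r\mapsto P_{u-r+\delta}\tau_{-\sigma W^\circ_r}\eta_r$ is Lipschitz in $L^1$, with derivative
$$-\operatorname{div}P_{u-r+\delta}\tau_{-\sigma W^\circ_r}(b_r\mu_r-b'_r\mu'_r).$$
The functional $\mathcal N$ is translation invariant. The chain rule and Fubini's theorem therefore give, pathwise,
$$\Phi(s,\eta_s)+\int_t^s\kappa(r)\mathcal N(\eta_r)\,dr=\Phi(t,\eta_t)+\int_t^s\langle\psi(r,\eta_r),b_r\mu_r-b'_r\mu'_r\rangle\,dr. \tag{5.7}$$
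Combine this with (5.5) and $\Phi(t,\cdot)\le\|\cdot\|_t$. We obtain (5.6) with $\psi(r,\eta_r)$ in place of $\psi_r$, and with $\varepsilon$ replaced by the expectation of
$$\int_t^s\kappa(r)\mathcal E(\eta_r)\,dr+\int_{[s,T]}\mathcal E(P_{u-s}\eta_s)\,\lambda(du),$$
where
$$\mathcal E(\eta):=\|\eta\|-\mathcal N(\eta)\le\|\eta-P_\delta\eta\|+\int\rho\wedge|P_\delta\eta|\,dx .$$
Choose $\delta$ small, using (5.3), and then $\rho$ small, using tightness. The error is then below $\varepsilon/2$, uniformly in the flows.

For these values of $\delta$ and $\rho$, the smoothness of the kernel of $P_\delta$ and the bound on $\kappa$ give
$$\|\psi(r,\eta)-\psi(r',\eta')\|_\infty\le C_{\delta,\rho}\big(|r-r'|^{1/2}+|\eta-\eta'|_*\big)$$
when $\|\eta\|,\|\eta'\|\le2$. By (5.2), $\mathbb E|\eta_r-\eta_{t_k}|_*\le C\sqrt{r-t_k}$. So passing to $\psi_r$ costs less than $\varepsilon/2$ when the mesh is small. ∎

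**Lemma 5.3.** *Take $s=T$ and a partition as in Lemma 5.2. Let $U,V$ be defined at its points, bounded and $\|\cdot\|$-continuous in $m$, with $U(T,\cdot)\le G\le V(T,\cdot)$. Suppose that on each $[t_k,t_{k+1}]$, for all $\psi\in\mathcal K_{t_k}$, the function $U$ satisfies the right inequality in (2.4) and $V$ the left one. Then, on the tight set,*
$$U(t,m)-V(t,m')\le\|m-m'\|_t+3\varepsilon .$$

*Proof.* We build $b$ and $b'$ one step at a time. At time $t_k$ the field $\psi_{t_k}$ is known. Choose $b$ to attain the inequality for $U$ at $\mu_{t_k}$, and $b'$ that for $V$ at $\mu'_{t_k}$, up to $\varepsilon$ divided by the number of steps.

These choices can be made measurably. For $k\ge1$, the pair $(\mu_{t_k},\mu'_{t_k})$ lies in the separable space $\mathcal D^2$, and for a fixed control $J$ is continuous in $(m,\psi)$. By the Lindelöf property, countably many controls suffice.

Summing over the steps gives
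$$U(t,m)\le\mathbb E\Big[U(s,\mu_s)+\int_t^s\ell(r,\mu_r,\psi_r,b_r)\,dr\Big]+\varepsilon, \tag{5.8}$$
and the opposite inequality, with $-\varepsilon$, for $(V,\mu',b')$. Subtract, and use (5.6) with $G(\mu_T)-G(\mu'_T)\le\|\eta_T\|_T$. ∎

Lemma 5.3 proves that there is at most one minimax function. It also proves Corollary 3.4(i), since $Y^1$ satisfies the right inequality in (2.4) for $\mathcal F^2$.

### 5.3 Construction of $Y$

For a partition $\pi=(t_k)$ of $[0,T]$ and $M>0$, define $Y^\pm=Y^\pm_{\pi,M}$ backwards from $G$ by
$$Y^-(t_k,m)=\sup_\psi\inf_bJ_{t_k,t_{k+1}}(m,\psi,b;Y^-),\qquad Y^+(t_k,m)=\inf_\psi\sup_bJ_{t_k,t_{k+1}}(m,\psi,b;Y^+),$$
where $\|\psi\|_\infty\le M$ and $b\in\mathcal B_L$. These functions are $\|\cdot\|$-Lipschitz.

Given $\psi$ and $\psi'$, the control $b=L\operatorname{sgn}(\psi-\psi')$ satisfies $\ell(\cdot,\psi,b)\le\ell(\cdot,\psi',b)$. Hence $Y^-\le Y^+$ by induction. Taking $\psi=0$ then bounds both in absolute value by $\|G\|_\infty+LT$.

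Concatenate nearly optimal controls as in Lemma 5.3. This shows that $Y^-$ satisfies the left inequality in (2.4), and $Y^+$ the right one, for all $t<s$ in $\pi$ and $\|\psi\|_\infty\le M$. By backward induction, refining $\pi$ and increasing $M$ therefore increases $Y^-$ and decreases $Y^+$.

Apply Lemma 5.3 to $(Y^+,Y^-)$, with $t\in\pi$, $\pi$ fine and $M\ge\max_{t_k<T}\gamma(t_k)$. For each $t$, the two monotone nets converge to a common limit $Y(t,\cdot)$, uniformly on tight sets, and
$$|Y(t,m)-Y(t,m')|\le\|m-m'\|_t. \tag{5.9}$$
Outside an event of arbitrarily small probability, $\mu_s$ lies in a tight set independent of $b$. So both inequalities in (2.4) pass to the limit, with $R=L$.

By (5.4) and (5.9), the estimate in Theorem 3.2(i) holds, and $Y(t,\cdot)$ is $|\cdot|_*$-Lipschitz uniformly for $t\le\bar T<T$. Taking $\psi=0$ in (2.4) and using (5.2), we get, for every $b\in\mathcal B_R$,
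$$|\mathbb EY(s,\mu^{t,m,b}_s)-Y(t,m)|\le C_{\bar T,R}(s-t),\qquad t\le s\le\bar T. \tag{5.10}$$
In particular $Y$ is continuous on $[0,T)\times\mathcal P$. This proves Theorem 3.2(i).

The same argument with $s=T$ and the first bound in (5.2) gives $Y(t,m)\to G(m)$ as $t\uparrow T$, for $m\in\mathcal D$. Hence $Y(t,\mu_t)$ is continuous on $[e,T]$ along every controlled flow started at time $e$. By (5.10) and the Doob–Meyer decomposition,
$$Y(t,\mu_t)-\int_e^ta_r\,dr\quad\text{is a martingale on }[e,T), \tag{5.11}$$
for a progressive process $a$ that is bounded on each $[e,\bar T]$.

We shall need a dual form of (2.4), in which the drift responds to $\psi$ by a prescribed rule.

**Lemma 5.4.** *Let $\beta$ be a Borel map from $C(\mathbb R^d;\mathbb R^d)$ to a finite subset of $L^\infty$. Given $t<s<T$, $m$ and $\varepsilon>0$, there is an adapted step process $\psi$, with values in $\bigcup_{t\le r<s}\mathcal K_r$, such that the flow $\mu'$ from $(t,m)$ with control $\beta(\psi_r)$ satisfies*
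$$Y(t,m)\le\mathbb E\Big[Y(s,\mu'_s)+\int_t^s\ell(r,\mu'_r,\psi_r,\beta(\psi_r))\,dr\Big]+2\varepsilon .$$

*Proof.* In Lemma 5.2 take $m'=m$ and $b'_r=\beta(\psi_r)$. Choose $b$ step by step so that (5.8) holds for $Y$. Then use $Y(s,\mu_s)\le Y(s,\mu'_s)+\|\eta_s\|_s$ and (5.6). ∎

### 5.4 Tangent drifts

For $b,q\in L^\infty$ and a function $g$ on $[0,T)\times\mathcal D$, let $\Pi^b_hg(t,m)=\mathbb Eg(t+h,\mu^{t,m,b}_{t+h})$, taken to be zero if $t+h\ge T$. Set
$$D^b_hY=\frac{\Pi^b_hY-Y}h,\qquad d^q_hY(t,m)=\frac{Y(t,(\mathrm{id}+hq)_\#m)-Y(t,m)}h .$$

A *gauge* is a sequence $g=(g_h)$, indexed by $h\in\{2^{-k}:k\ge1\}$, of Borel maps $[0,T)\times\mathcal D\to[0,1]$ such that
$$|g_h(t,m)-g_h(t,m')|\le C_g\,h^{-1}|m-m'|_* .$$
Thus displacements of size $o(h)$ do not affect $g_h$ in the limit. We write
$$\overline g=\limsup_{h\to0}g_h,\qquad(A^bg)_h=\int_0^1\Pi^b_{\theta h}g_h\,d\theta .$$

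Fix a countable set $\mathcal Q\subset C_c^\infty(\mathbb R^d;\mathbb R^d)$ that is dense for the uniform norm. It is weak\* dense in each ball of $L^\infty$ centred at zero. For $q\in\mathcal Q$, the flow map of (2.1) with drift $q$ has deterministic bounds on its first two derivatives. So $m\mapsto\mu^{t,m,q}_s$ is uniformly $|\cdot|_*$-Lipschitz, as is $m\mapsto(\mathrm{id}+hq)_\#m$. It follows that $A^q$ maps gauges to gauges, and that
$$\mathbf 1_{\{t+h\le\bar T\}}\big(1\wedge|D^q_{\delta h}Y-c|\big),\qquad\mathbf 1_{\{t\le\bar T\}}\big(1\wedge|d^q_hY-c|\big) \tag{5.12}$$
are gauges. Let $\mathfrak G$ be the smallest family that contains (5.12), for all $q\in\mathcal Q$ and all rational $c$, $\delta\in(0,1]$ and $\bar T<T$, and that is stable under the $A^q$, $q\in\mathcal Q$. It is countable.

We call $(b,a)\in L^\infty\times\mathbb R$ *tangent* at $(t,m)$ if, at this point,
$$\lim_{h\downarrow0}D^b_hY=a\qquad\text{and}\qquad\overline{A^bg}\le\overline g\quad\text{for all }g\in\mathfrak G .$$
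The first limit is over real $h$. By continuity in $h$, it can be tested on rationals.

**Lemma 5.5.** *Along any controlled flow, with $a$ as in (5.11), the pair $(b_t,a_t)$ is tangent at $(t,\mu_t)$ almost surely, for almost every $t$.*

*Proof.* For $g\in\mathfrak G$, let $g^k=\sup_{h\le2^{-k}}g_h$. Consider the countably many processes $a_r$, $g^k(r,\mu_r)$ and $\int b_r\cdot\varphi\,dx$, where $\varphi$ ranges over a countable dense subset of $L^1$. By Fubini's theorem, almost every $t>e$ is almost surely a Lebesgue point of all of them. Fix such a $t$.

Let $\tilde\mu$ start from $(t,\mu_t)$ with the frozen drift $b_t$. The averages of $b_r$ over $[t,s]$ converge weak\* to $b_t$ as $s\downarrow t$. By Lemma 5.1, $h^{-1}\sup_{t\le s\le t+h}|\mu_s-\tilde\mu_s|_*\to0$ almost surely and boundedly. Conditional dominated convergence now gives
$$D^{b_t}_hY(t,\mu_t)=\mathbb E_t\Big[\frac1h\int_t^{t+h}a_r\,dr\Big]+o(1)\longrightarrow a_t,$$
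$$(A^{b_t}g)_h(t,\mu_t)\le\mathbb E_t\Big[\frac1h\int_t^{t+h}g^k(r,\mu_r)\,dr\Big]+o(1)\longrightarrow g^k(t,\mu_t).$$
Let $k\to\infty$. ∎

Fix $(t,m)$ and $b_1,\dots,b_n\in L^\infty$. For $\theta\in\mathbb R^n_+$, write $|\theta|=\sum\theta_i$. Let $\mu^{h\theta}$ be the measure reached from $(t,m)$ by using $b_1$ for time $h\theta_1$, then $b_2$ for time $h\theta_2$, and so on. For small $h$,
$$(A^{b_1}\cdots A^{b_n}g)_h(t,m)=\int_{[0,1]^n}\mathbb E\,g_h(t+h|\theta|,\mu^{h\theta})\,d\theta .$$
By Lemma 5.1, the values at $(t,m)$ of
$$\overline{A^{b_1}\cdots A^{b_n}g},\qquad\limsup_{h\downarrow0}D^b_hY,\qquad\liminf_{h\downarrow0}D^b_hY \tag{5.13}$$
are Lipschitz functions of the drifts for $[\cdot]_m$. If every $b_i$ belongs to a tangent pair at $(t,m)$, it follows that
$$\overline{A^{b_1}\cdots A^{b_n}g}\,(t,m)\le\overline g(t,m)\qquad\text{for all }g\in\mathfrak G. \tag{5.14}$$
Indeed, tangency allows us to remove $A^{b_1}$ when $b_2,\dots,b_n\in\mathcal Q$. By continuity we may remove it for all $b_2,\dots,b_n$, and we conclude by induction.

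### 5.5 One vector field for all tangent drifts

There is a Borel set $\mathcal T\subset[0,T)$ of full measure such that, for $t\in\mathcal T$ and $m\in\mathcal D$,
$$\frac1h\int_t^{t+h}\sup_{\zeta\in\mathcal Z_t}|H(r,m,\zeta)-H(t,m,\zeta)|\,dr\longrightarrow0. \tag{5.15}$$
To see this, take common Lebesgue points of $H(\cdot,m,q)$, for $q\in\mathcal Q$ and $m$ in a countable dense subset of $\mathcal D$. Then use (3.1) and the compactness of $\mathcal Z_t$ in $L^1(m)$.

**Lemma 5.6.** *For every $(t,m)\in\mathcal T\times\mathcal D$, there is $\zeta\in\mathcal Z_t$ such that*
$$a+\ell(t,m,\zeta,b)=0\quad\text{for every pair }(b,a)\text{ tangent at }(t,m). \tag{5.16}$$

*Proof.* By compactness, it suffices to treat finitely many tangent pairs $(b_i,a_i)_{i\le n}$. Write $a=(a_1,\dots,a_n)$. Suppose that the continuous functions $E_i(\zeta)=a_i+\ell(t,m,\zeta,b_i)$ have no common zero in $\mathcal Z_t$.

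*Step 1: a response rule.* The differences $E_i-E_j$ are affine. So the possibly empty set $\{E_1=\dots=E_n\}\subset\mathcal Z_t$ is convex, and $E_1$ has a constant sign on it. Replacing $(Y,\mathcal F(z),G,a)$ by $(-Y,-\mathcal F(-z),-G,-a)$ if necessary, we assume that this sign is negative.

For every $\zeta\in\mathcal Z_t$ there is then $v\in\mathbb R^n$ with $\sum v_i=1$ and $\sum v_iE_i(\zeta)<0$. The $v_i$ may be negative. By compactness, $v=v(\zeta)$ can be chosen Borel, with values in a finite set $V$, and with $\sum v_iE_i\le-c$ for some $c>0$. The rule $\beta(\zeta)=\sum v_i(\zeta)b_i$ satisfies
$$\ell(t,m,\zeta,\beta(\zeta))\le-c-a\cdot v(\zeta),\qquad\zeta\in\mathcal Z_t. \tag{5.17}$$

*Step 2: $Y$ is asymptotically affine along the $b_i$.* In the rest of the proof, $o(1)$ denotes convergence to zero in $L^1(\mathbb P)$. For rational $\delta\in(0,1]$, set
$$u_h(\theta)=\frac{Y(t+h|\theta|,\mu^{h\theta})-Y(t,m)}h-a\cdot\theta,\qquad\Delta_h(\theta,i,\delta)=\mathbb E_{t+h|\theta|}[u_h(\theta+\delta e_i)]-u_h(\theta).$$
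By Lemma 5.1, the order in which the drifts are used has no effect at first order. Hence, for $q\in\mathcal Q$ and uniformly in $\theta\in[0,1]^n$,
$$\big|\delta^{-1}\Delta_h(\theta,i,\delta)+a_i-D^q_{\delta h}Y(t+h|\theta|,\mu^{h\theta})\big|\le C[q-b_i]_m+o(1).$$
All terms here are bounded, by (5.10). Apply (5.14) to the first gauge in (5.12), with $\bar T>t$ and a rational constant $c'$. By (5.13), this gauge satisfies $\overline g(t,m)\le|c'-a_i|+C[q-b_i]_m$. Letting $c'\to a_i$ and $[q-b_i]_m\to0$, we find
$$\int_{[0,1]^n}\mathbb E|\Delta_h(\theta,i,\delta)|\,d\theta\longrightarrow0 .$$

Pass to a subsequence along which $\Delta_h(\theta,i,\delta)=o(1)$ for almost every $\theta$ and all $(i,\delta)$. Choose $\theta^0\in(0,1)^n$ such that this holds at every point of $\Lambda=(\theta^0+\mathbb Q^n)\cap(0,1)^n$. If $\theta,\theta'\in\Lambda$ and $\theta+\delta e_i=\theta'+\delta e_j$, then
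$$u_h(\theta)-u_h(\theta')=\Delta_h(\theta',j,\delta)-\Delta_h(\theta,i,\delta)=o(1).$$
Any two points of $\Lambda$ with the same coordinate sum are joined in $\Lambda$ by finitely many such moves.

Now fix a rational $\delta>0$ so small that $\theta^0+\delta e_1$ and $\Sigma=\theta^0+\delta\operatorname{conv}V$ lie in $(0,1)^n$. For every nonempty finite set $\Lambda'\subset\Lambda\cap\{|\theta|=|\theta^0|+\delta\}$, we have shown that
$$\mathbb E\max_{\Lambda'}u_h=\mathbb Eu_h(\theta^0+\delta e_1)+o(1)=\mathbb Eu_h(\theta^0)+o(1). \tag{5.18}$$

*Step 3: contradiction.* Given $\rho>0$, choose $\Lambda'$ so that every point of $\Sigma$ is within $\rho$ of it. Let $t_1=t+h|\theta^0|$ and $t_2=t_1+\delta h$. Freeze the noise up to $t_1$, and apply Lemma 5.4 on $[t_1,t_2]$, from $\mu^{h\theta^0}$, with the rule $\beta$ and $\varepsilon=h^2$. For small $h$, the process $\psi$ takes values in $\mathcal Z_t$. Set
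$$\Theta=\theta^0+\frac1h\int_{t_1}^{t_2}v(\psi_r)\,dr\in\Sigma .$$

The drift used on the whole of $[t,t_2]$ has time integral $h\sum\Theta_ib_i$. By Lemma 5.1, $|\mu'_{t_2}-\mu^{h\theta}|_*\le h(C\rho+o(1))$, where $\theta$ is a point of $\Lambda'$ nearest to $\Theta$. By Lemma 5.1, (5.15) and (5.17),
$$\frac1h\int_{t_1}^{t_2}\ell(r,\mu'_r,\psi_r,\beta(\psi_r))\,dr\le-c\delta-a\cdot(\Theta-\theta^0)+o(1).$$
The error bounds do not depend on $\psi$, and $C$ does not depend on $\rho$. Lemma 5.4 thus yields
$$u_h(\theta^0)\le\mathbb E_{t_1}\max_{\Lambda'}u_h-c\delta+C\rho+o(1).$$
This inequality no longer involves $\psi$, so we may take expectations. By (5.18), $c\delta\le C\rho$, which is false for small $\rho$. ∎

**Lemma 5.7.** *If $t<T$ and $Y(t,\cdot)$ has an intrinsic gradient $\zeta$ at $m$, then $\zeta$ has a version in $\mathcal Z_t$. If also $(t,m)\in\mathcal T\times\mathcal D$, then $\zeta$ satisfies (5.16).*

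*Proof.* By (5.9), $\langle\zeta\cdot q,m\rangle\le\sup_{\zeta'\in\mathcal Z_t}\langle\zeta'\cdot q,m\rangle$ for all bounded $q$. The first claim follows by Hahn–Banach separation in $L^1(m)$.

Let $(b,a)$ be tangent, and let $\mu=\mu^{t,m,b}$. Apply tangency to the second gauge in (5.12), with $c$ tending to $\langle\zeta\cdot q,m\rangle$. Since $d^q_hY$ is bounded near time $t$,
$$\int_0^1\mathbb E\big|d^q_hY(t+\theta h,\mu_{t+\theta h})-\langle\zeta\cdot q,m\rangle\big|\,d\theta\longrightarrow0\qquad\text{for all }q\in\mathcal Q .$$
Along a subsequence, the integrand tends to zero for some $\theta\in(0,1)$ and all $q\in\mathcal Q$. Put $s=t+\theta h$.

For $b'\in\mathcal B_L$, the field $h^{-1}\int_t^s(b'_r-b)\,dr$ lies in a fixed ball of $L^\infty$. For each $\rho>0$, this ball has a finite $\rho$-net in $\mathcal Q$ for $[\cdot]_m$. If $q$ is a nearest point of the net, Lemma 5.1 and Taylor's formula give
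$$|\mu^{t,m,b'}_s-(\mathrm{id}+hq)_\#\mu_s|_*\le h(\rho+o(1)).$$
Since $\rho$ is arbitrary, we obtain, uniformly in $b'$,
$$\mathbb EY(s,\mu^{t,m,b'}_s)=\mathbb EY(s,\mu_s)+\mathbb E\int_t^s\langle\zeta\cdot(b'_r-b),m\rangle\,dr+o(h).$$
By (5.15) and tangency, it follows that, uniformly in $b'$,
$$J_{t,s}(m,\zeta,b';Y)=Y(t,m)+\theta h\big(a+\ell(t,m,\zeta,b)\big)+o(h).$$
The two inequalities in (2.4) give (5.16). ∎

### 5.6 End of the proof of Theorem 3.2

We use the Arsenin–Kunugui theorem [9, Theorem 18.18]. It states that a Borel subset of $S\times E$, with $S$ standard Borel, $E$ Polish and $\sigma$-compact sections, has a Borel projection on $S$ and a Borel selection on that projection.

*Definition of $Z$.* The quantities (5.13) are Borel in $(t,m)$ and weak\* continuous in the drifts on balls, hence jointly Borel. So, for each integer $R$, the set of $(t,m,\zeta;b,a)$ such that

- $\zeta\in\mathcal Z_t$, $\|b\|_\infty\le R$ and $|a|\le R$,
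- $(b,a)$ is tangent at $(t,m)$, and
- $|a+\ell(t,m,\zeta,b)|\ge1/R$

is Borel, with compact sections in $(b,a)$. Its projection is Borel. Therefore
$$\Gamma=\{(t,m,\zeta):t\in\mathcal T,\ m\in\mathcal D,\ \zeta\in\mathcal Z_t\text{ satisfies (5.16)}\}$$
is Borel. Its sections are compact, and nonempty by Lemma 5.6.

Let $\Gamma'$ be the set of $(t,m,\zeta)$, with $t<T$ and $m\in\mathcal P$, such that $\zeta\in\mathcal Z_t$ is the intrinsic gradient of $Y(t,\cdot)$ at $m$. The quotient $d^q_hY$ is Lipschitz in $q\in L^1(m)$, uniformly in $h$, so it suffices to test $q\in\mathcal Q$. Thus $\Gamma'$ is also Borel with compact sections.

Define $Z(t,\cdot,m)$ by a Borel selection of $\Gamma'$ on its projection, by a Borel selection of $\Gamma$ on the rest of $\mathcal T\times\mathcal D$, and by zero elsewhere. This gives the bounds in (ii). By Lemma 5.7, (iii) holds, and $Z(t,\cdot,m)$ satisfies (5.16) on all of $\mathcal T\times\mathcal D$.

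*The equation.* Along a controlled flow, Lemma 5.5 now gives $a_t=-\ell(t,\mu_t,Z_t,b_t)$ almost everywhere. By (5.11) and the bound on $Z$,
$$M_t=Y(t,\mu_t)+\int_e^t\ell(r,\mu_r,Z_r,b_r)\,dr$$
is a bounded continuous martingale on $[e,T]$. Write $dM_t=\xi_t\,dW^\circ_t$.

Under the equivalent measure that makes $W^\circ_t-(t-e)$ a Brownian motion after $e$, the same $\mu$ is a controlled flow with control $b+\sigma$. The preceding conclusion applies to it. So $M_t-\int_e^t\langle Z_r,\mu_r\rangle\cdot\sigma\,dr$ is a martingale under that measure. By Girsanov's theorem, $\xi_r=\langle Z_r,\mu_r\rangle\cdot\sigma$ almost everywhere. This proves (2.3).

*Integrability.* Only the last term of (2.2), near $T$, needs an argument. Write $Z_r=\nabla\phi$ with $|\phi|\le2C_0$, and replace each $\partial_i\phi$ by a difference quotient of step $y\le r-e$. By (5.3) and (5.4),
$$|\langle Z_r,\mu_r\rangle|\le Cy^{-1/2}+Cy^{1/2}(T-r)^{-3/4}.$$
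Taking $y=(T-r)^{3/4}$ gives the square-integrable bound $C(T-r)^{-3/8}$. ∎

### 5.7 Proof of Corollary 3.4(ii)

Consider the bounded Borel functions $U$ satisfying (5.9). They form a complete metric space for the norm $\sup e^{-2L(T-t)}|U(t,m)|$. The generator $\mathcal F(t,x,m,U(t,m),z)$ satisfies Assumption 3.1 with a larger constant. It still satisfies (5.5) with the original $\kappa$, because of the term $L\lambda([t,T])$. By Lemma 5.3, its minimax function $Y^U$ satisfies (5.9).

Adding a bounded function $c(t)$ to a generator adds $\int_t^Tc(r)\,dr$ to its minimax function. By part (i), the map $U\mapsto Y^U$ is therefore a $\frac12$-contraction. Apply Sections 5.3–5.6 to the generator given by its unique fixed point. ∎

### 5.8 Proof of Proposition 4.1

Taking expectations in (2.3) along flows with zero drift shows that $Y'$ is bounded and $\|\cdot\|$-continuous in $m$. Given $\psi$ and $\varepsilon>0$, let
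$$B=L\,\frac{Z'-\psi}{\sqrt{|Z'-\psi|^2+\varepsilon^2}} .$$
This drift is bounded, and $\|\cdot\|$-Lipschitz in $m$ on each $[0,\bar T]$. Picard iteration in (5.1) gives a flow with $b_r=B(r,\cdot,\mu_r)$ from any initial point, and it extends to $T$ because $B$ is bounded. The flow is admissible, since equations with bounded measurable drift and additive Brownian noise have strong solutions [14].

We have $\ell(\cdot,Z',B)\le\ell(\cdot,\psi,B)+L\varepsilon$. So (2.3) gives $Y'(t,m)\le J_{t,s}(m,\psi,b;Y')+LT\varepsilon$. The drift $-B$ gives the opposite bound. Hence $Y'$ is minimax. ∎

### 5.9 Proof of the mean-field limit

By the change of sign used in Lemma 5.6, it suffices to prove $\limsup Y^n_0\le Y(0,m)$. Take $\Phi$, $\mathcal N$ and $\psi$ as in Lemma 5.2, with parameters $\delta,\rho$, and a partition of mesh $h$.

Build a flow $\mu'$ from $(0,m)$ step by step. With $\eta=\mu^n-\mu'$ and $\psi_r=\psi(t_k,\eta_{t_k})$, use on each step a control $b'$ that nearly attains the left inequality in (2.4). The choice is measurable in the particle positions and $\mu'_{t_k}$, as in Lemma 5.3. Let $b^i_r=L\operatorname{sgn}(nZ^{i,n}_r-\psi_r(X^i_r))$. We work under the equivalent measure that makes the $W^i-\int b^i\,dr$ and $W^\circ$ Brownian motions. Then
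$$Y^n_0\le\mathbb E\Big[G(\mu^n_T)+\int_0^T\Big(H(r,\mu^n_r,\psi_r)-\frac1n\sum_i\psi_r(X^i_r)\cdot b^i_r\Big)dr\Big],$$
$$Y(0,m)\ge\mathbb E\Big[G(\mu'_T)+\int_0^T\ell(r,\mu'_r,\psi_r,b'_r)\,dr\Big]-h .$$

By Itô's formula, (5.7) holds in expectation, with $b_r\mu_r$ replaced by $n^{-1}\sum b^i_r\delta_{X^i_r}$, up to an error $C_{\delta,\rho}/n$ from the independent noises. Passing from $\psi(r,\eta_r)$ to $\psi_r$ costs $C_{\delta,\rho}\sqrt h$. The additional hypotheses, with (5.4) and (5.5), give for $\psi\in\mathcal K_r$
$$H(r,\mu^n_r,\psi)-H(r,\mu'_r,\psi)\le\kappa(r)\|P_\delta\eta_r\|+C\delta^{1/4}(T-r)^{-3/4},$$
and $G(\mu^n_T)-G(\mu'_T)\le L\|P_\delta\eta_T\|+C\sqrt\delta$. Combining these bounds,
$$Y^n_0-Y(0,m)\le C\|P_\delta(\mu^n_0-m)\|+C\delta^{1/4}+C_{\delta,\rho}\Big(\frac1n+\sqrt h\Big)+\int_{[0,T]}\mathbb E\int\rho\wedge|P_\delta\eta_r|\,dx\,\lambda(dr).$$
The measures $\mathbb E\mu^n_r$ and $\mathbb E\mu'_r$ form a tight family, so the last term tends to zero with $\rho$, uniformly in $n$ and $h$. Let $n\to\infty$, and then let $h$, $\rho$ and $\delta$ tend to zero in this order. ∎

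### 5.10 Proof of Proposition 4.3

The function $I$ is translation invariant and satisfies $I(P_um)=e^{-u}I(m)$. Its intrinsic gradient is $-2\int\sin(x_1-y_1)\,m(dy)\,e_1$.

*(i)* Let $G=w\circ I$, where $w$ is Takagi's function, which is nowhere differentiable and Hölder of every order less than one. Flows with zero drift show that any solution has $Y(t,m)=w(e^{t-T}I(m))$.

Start from $\frac12(\delta_{e_1}+\delta_{-e_1})$ at time zero, with drift $\sin(x_1)e_1$. By (5.1), the process $e^{t-T}I(\mu_t)$ is continuously differentiable, with derivative $-2e^{-T}\sin^2(1)\cos(1)\ne0$ at zero. So $Y(t,\mu_t)$ has zero quadratic variation and infinite variation. It is not a semimartingale, which contradicts (2.3).

*(ii)* Let $(Y^\pm,Z^\pm)$ be given by Theorem 3.2 for the data $(f,\pm I)$. By uniqueness, $Y^\pm$ are translation invariant. By (5.2) and (5.10), the processes $Y^\pm(t,\mu_t)$ are then locally Lipschitz on $[e,T)$ along every flow. Their martingale parts vanish.

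For $c\in\mathbb R$, set
$$Y^c=\max\big(0,\ \min(Y^+-c,\ Y^-+c)\big).$$
Then $Y^c(T,\cdot)=0$. At each $(t,m)$, take the first of $0$, $Y^+-c$, $Y^-+c$ that equals $Y^c$, and let $Z^c$ be the corresponding field $0$, $Z^+$ or $Z^-$. Absolutely continuous functions have equal derivatives almost everywhere on the set where they agree. Hence $(Y^c,Z^c)$ solves the W-BSDE with data $(f,0)$.

Along flows with zero drift,
$$Y^\pm(t,m)=\pm e^{t-T}I(m)+\mathbb E\int_t^T\langle f(Z^\pm_r),\mu_r\rangle\,dr .$$
If $Y^++Y^-$ vanished identically, both integrals would vanish and $Y^+=e^{t-T}I$. By Theorem 3.2(iii), $Z^+$ would be the gradient of this function. That gradient is nonzero at nondegenerate Gaussian measures, so the integral for $Y^+$ would be positive, a contradiction. Thus $Y^++Y^->0$ at some point, and there $Y^c$ takes a continuum of values as $c$ varies.

*(iii)* Let $\mathrm{pr}(x)=x_1\bmod2\pi$, and choose $m\in\mathcal D$ with $\mathrm{pr}_\#m$ uniform. Let $v$ be the smooth periodic solution of
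$$\partial_tv+\tfrac12(1+\sigma_1^2)v''+f(v'e_1)=0,\qquad v(T,\cdot)=\cos .$$
By Itô's formula and Proposition 4.1, $(t,\nu)\mapsto\langle v(t,x_1),\nu\rangle$ is minimax for the terminal condition $\langle\cos x_1,\nu\rangle$. This terminal condition is at most $AI(\nu)+1/(4A)$. By comparison, for $A$ large,
$$Y(0,m)\ge\frac1{2\pi}\int_0^T\!\!\int_0^{2\pi}f(v'e_1)\,dx\,dt-\frac1{4A}>0 .$$
Along the flow from $(0,m)$ with zero drift, $\mathrm{pr}_\#\mu_t$ stays uniform, so $G(\mu_T)=0$. By (2.3), $\langle f(Z_t),\mu_t\rangle>0$ on a set of positive measure. By Theorem 3.2(iii), it remains to show that an intrinsic gradient $\zeta$ of $Y(t,\cdot)$ at a measure $\nu$ with uniform projection must vanish.

For these data, Lemmas 5.2 and 5.3 hold with $\|\mathrm{pr}_\#\eta\|$ in place of $\|\eta\|$ in the definition of $\|\cdot\|_t$, and with $\mathcal N$ an integral over the circle. Indeed, the fields $\psi$ then depend only on $\mathrm{pr}(x)$, so (5.5) holds for this seminorm, and $G$ is Lipschitz for it. Consequently,
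$$|Y(t,\nu')-Y(t,\nu'')|\le C_t\sup\{\langle\phi,\nu'-\nu''\rangle:\phi\in\mathcal C\text{ depends only on }\mathrm{pr}(x)\}.$$

Given a bounded field $q$, let $\bar q\circ\mathrm{pr}$ be the conditional expectation of $q_1$ given $\mathrm{pr}$, under $\nu$. Set $q^y=\bar q(\mathrm{pr}(\cdot)+y)e_1$. Tested against these functions $\phi$, the measures $(\mathrm{id}+hq)_\#\nu$ and $\tau_{ye_1}(\mathrm{id}+hq^y)_\#\nu$ differ by $O(h^{3/2})$. Since $Y$ is translation invariant, $\langle\zeta\cdot q,\nu\rangle=\langle\zeta\cdot q^y,\nu\rangle$ for every $y$. Averaging over $y$ replaces $q^y$ by a constant field, along which the derivative of $Y$ is zero. Hence $\zeta=0$. ∎
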